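\documentclass{amsart}

\usepackage[a4paper,hmargin=2.8cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rrn}{\mathbb{R}^{n+1}}
\newcommand{\Sg}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ind}{\mathcal{I}}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Capillarity and isoperimetry by reflection]{Capillarity and isoperimetry in balls with radial weights: proofs by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a round ball with a rotationally invariant metric and a radial weight. Rosales proved that a stable capillary hypersurface of revolution in the ball is a disk, and that an isoperimetric boundary with connected regular part is a smooth disk or sphere of revolution. We give short proofs of both theorems, each based on a reflection and the maximum principle. Neither proof needs nodal domains or unique continuation, and the second makes no use of stability.
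\end{abstract}

\maketitle

\section{Introduction}

The \emph{partitioning problem} in a round ball $B\subset\rrn$ asks for the least area needed to cut off a prescribed volume. In the Euclidean case the cut is an equatorial disk or a spherical cap orthogonal to $\ptl B$, by results of Burago and Maz'ya~\cite{bm} and of Bokowski and Sperner~\cite{bs}. The second order version of the problem, where any constant contact angle is allowed, is the classification of \emph{stable capillary hypersurfaces}. It was begun by Ros and Vergasta~\cite{rv} and by Ros and Souam~\cite{rs}, and completed by Wang and Xia~\cite{wx}.

When the metric is only rotationally invariant, and volume and area carry a \emph{radial weight}, no such explicit description is available. Rosales~\cite{rosales} nevertheless determined the topology of the solutions. For $n\geq 2$, his main results are the following \cite[Thms.~3.6, 3.8 and 4.2]{rosales}:
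\begin{quotation}
(A) \emph{A compact, connected, two-sided, weighted stable capillary hypersurface in $B$ that is symmetric about a line through the center is a topological disk, or a sphere if it has no boundary.}
\end{quotation}
\begin{quotation}
(B) \emph{If the interior boundary of a weighted isoperimetric region in $B$ has connected regular part, then it is smooth, symmetric about a line through the center, and a topological disk or sphere.}
\end{quotation}
His proof of (A) shows that the normal component $w$ of a rotation field solves a boundary value problem, establishes a Courant theorem for that problem, and finds four nodal domains of $w$ on a cylinder or a torus. His proof of (B) combines Hsiang symmetrization with (A). Aronszajn's unique continuation theorem enters in the Courant theorem, in the nodal count and in the symmetrization. Here we prove (A) and (B) in the same generality, independently of each other and without these tools.

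For (A), which is Theorem~\ref{th:stable}, we test stability with the function equal to $|w|$ on one side of a mirror of the hypersurface and to $-|w|$ on the other. It is odd, so it has mean zero, and the index form vanishes on it. Hence it solves the Jacobi equation. The maximum principle then forces the point nearest to the center to lie on the axis. Passing to $|w|$ is the classical device for showing that a first eigenfunction has a sign; see Souam~\cite[Sect.~3]{souam} for a related sign argument on stable hypersurfaces. Rotation fields and their zeros at the nearest point already appear in \cite{rv,rs,rosales}.

For (B), which is Theorem~\ref{th:isop}, we \emph{polarize} the minimizer across a hyperplane through the center. The result is another minimizer, and the maximum principle identifies it with the original set or with its mirror image. It follows that the minimizer meets the spheres about the center in caps with a common axis. This yields the symmetry and the topology together.

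Polarization is a classical rearrangement, see Brock and Solynin~\cite{brock}. We borrow its combination with the maximum principle from work on semilinear equations by Bartsch, Weth and Willem~\cite{bww} and by Gir\~ao and Weth~\cite[Lem.~4.2]{gw}. The comparison of hypersurfaces is in the spirit of Alexandrov~\cite{alexandrov}, and the short tangent cone argument on the axis follows \cite{rosales}. The closest geometric precedent for the cap structure is due to Morgan and Pratelli~\cite[Thm.~6.2, Cor.~6.4]{mp}, for radial weights on all of Euclidean space. They rely on the spherical symmetrization inequality, its equality case and a uniqueness theorem for elliptic equations. Here the only inequality needed comes from counting boundary points in pairs.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and recalls the maximum principle. Section~\ref{sec:capillary} proves (A). Section~\ref{sec:isop} proves (B) and recovers its application to Gaussian balls. No result of \cite{rosales} is used. We do not revisit the theorems of that paper on surfaces of genus zero or on Riemannian cylinders.

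\section{Preliminaries}
\label{sec:prelim}

\subsection{Balls with radial weights}

Throughout, $n\geq 2$ and $B\subset\rrn$ is an open round ball centered at $0$. We fix a smooth $SO(n+1)$-invariant metric $g=\escpr{\cdot\,,\cdot}$ and a smooth radial weight $e^\psi$. The symbols $x\cdot y$, $|x|$ and $x^\perp$ refer to the Euclidean structure. We write $dv_\psi$, $da_\psi$ and $dl_\psi$ for $e^\psi$ times the Hausdorff measures of $g$ in dimensions $n+1$, $n$ and $n-1$. The first two define the weighted volume $V_\psi$ and area $A_\psi$. A hypersurface with unit normal $N$ and mean curvature $H$ has \emph{weighted mean curvature} $H_\psi:=nH-\escpr{\nabla\psi,N}$.

The stabilizer in $SO(n+1)$ of a point $x\neq 0$ is transitive on the unit sphere of $x^\perp$. So $g$ has the form $\alpha(r)\,dr^2+\beta(r)\,g_{\mathbb{S}^n}$, where $r=|x|$. In particular, \emph{all of $O(n+1)$ preserves $g$ and $\psi$}. For a Euclidean unit vector $\xi$ we set
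\[
\Pi:=\xi^\perp,\qquad \Pi^\pm:=\{x\,;\,\pm\,x\cdot\xi>0\},\qquad s(x):=x-2\,(x\cdot\xi)\,\xi.
\]

\subsection{Hypersurfaces of revolution}
\label{subsec:revolution}

A set is \emph{symmetric about a line} $L\ni 0$ if it is invariant under the orthogonal maps that fix $L$ pointwise. Let $\Sg\subset\overline{B}$ be a compact, connected, two-sided embedded hypersurface with this symmetry and with $\Sg\cap\ptl B=\ptl\Sg$.

At a point of $\Sg\cap L$ the tangent space is invariant, so it equals $L^\perp$. Such points are therefore finite in number. They are interior, because $L^\perp$ contains no invariant hyperplane. The generating curve of $\Sg$ in a closed half-plane bounded by $L$ is thus a circle, or an arc with its ends on $L\cup\ptl B$. Consequently:
\begin{equation}
\label{eq:topology}
\begin{gathered}
\text{\emph{if $\Sg\cap L\neq\emptyset$, then $\Sg$ is homeomorphic to a closed $n$-disk when $\ptl\Sg\neq\emptyset$,}}\\
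\text{\emph{and to an $n$-sphere when $\ptl\Sg=\emptyset$.}}
\end{gathered}
\end{equation}

If $L\subset\Pi$, then $s$ preserves the unit normal $N$ of $\Sg$. Indeed, by connectedness it suffices to check this at one point. At a point of $\Sg\cap\Pi\setminus L$, the only direction reversed by $s$ is $\xi$, which is tangent to the orbit of the point and hence to $\Sg$.

\subsection{The maximum principle}

We use Hopf's results in the following form \cite[Lem.~3.4, Thm.~3.5]{gt}. The sign of $c$ is irrelevant, since the extreme value is $0$.

\begin{lemma}
\label{lem:hopf}
Let $h$ be a smooth solution of a uniformly elliptic equation $a^{ij}h_{ij}+b^ih_i+c\,h=0$ with bounded coefficients in a connected open set $W$, and suppose that $h$ does not change sign. Then $h\equiv 0$ in each of these cases:
\begin{itemize}
\item[(i)] $h$ vanishes at a point of $W$;
\item[(ii)] $W$ is a half-ball, $h\in C^1(\overline{W})$, and both $h$ and $\nabla h$ vanish at the center.
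\end{itemize}
\end{lemma}

\section{Stable capillary hypersurfaces}
\label{sec:capillary}

\subsection{The index form}

Let $\Sg\subset\overline{B}$ be a compact two-sided embedded hypersurface with $\Sg\cap\ptl B=\ptl\Sg$. Suppose that $\Sg$ and an open set $D\subset\ptl B$ together enclose a region, and let $N$ be the inner unit normal. Given $\theta\in(0,\pi)$, the \emph{energy} is $\mathcal{E}:=A_\psi(\Sg)-(\cos\theta)\,A_\psi(D)$. Consider the flows of vector fields $X$ tangent to $\ptl B$ that preserve the enclosed weighted volume. We call $\Sg$ \emph{$\psi$-stable capillary} if $\mathcal{E}'(0)=0$ and $\mathcal{E}''(0)\geq 0$ along all of them. For $\theta=\pi/2$ the set $D$ plays no role. We allow $\ptl\Sg=\emptyset$, in which case boundary terms are omitted.

The second variation formula \cite[Sect.~2.2]{lx}, see also \cite{rs,cr}, states that along any such flow
\begin{equation}
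\label{eq:second}
\mathcal{E}''(0)=\ind(w,w),\qquad w:=\escpr{X,N},
\end{equation}
where
\[
\ind(u,\varphi):=\int_\Sg\big(\escpr{\nabla_\Sg u,\nabla_\Sg\varphi}-q\,u\,\varphi\big)\,da_\psi-\int_{\ptl\Sg}b\,u\,\varphi\,dl_\psi.
\]
Here $q=\ric_\psi(N,N)+|\sigma|^2$ and $b=(\csc\theta)\,\mathrm{II}(\overline{\nu},\overline{\nu})+(\cot\theta)\,\sigma(\nu,\nu)$. The tensor $\ric_\psi$ is $\ric-\nabla^2\psi$, the forms $\sigma$ and $\mathrm{II}$ are the second fundamental forms of $\Sg$ and $\ptl B$, and $\nu$, $\overline{\nu}$ are the conormals of $\ptl\Sg$ in $\Sg$ and $\ptl B$. All we need about $q$ and $b$ is that they are smooth and invariant under the orthogonal maps preserving $\Sg$ and $N$.

By the same references, stability amounts to $\ind(u,u)\geq 0$ for all smooth $u$ with $\int_\Sg u\,da_\psi=0$. By density, this inequality extends to Lipschitz functions of mean zero.

\subsection{Topology of stable hypersurfaces of revolution}

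\begin{theorem}
\label{th:stable}
Let $\Sg\subset\overline{B}$ be a compact, connected, two-sided, $\psi$-stable capillary hypersurface, symmetric about a line $L$ through $0$. Then $\Sg\cap L\neq\emptyset$. Hence $\Sg$ is homeomorphic to a closed $n$-disk if $\ptl\Sg\neq\emptyset$, and to an $n$-sphere if $\ptl\Sg=\emptyset$.
\end{theorem}

\begin{proof}
The set $\Sg':=\inte(\Sg)\setminus L$ is connected, since $\Sg\cap L$ is finite and $n\geq 2$. Let
\[
K:=\{x\in\Sg'\,;\,T_x\Sg=x^\perp\}
\]
be the set of critical points of $|x|$ on $\Sg'$. It is closed in $\Sg'$, and we claim that it is also open.

Fix $p\in K$, and choose $\Pi\supset L$ with $p\in\Pi^+$. The reflection $s$ preserves $\Sg$, $N$ and $\ind$. For $a\in\Pi$ define
\[
X_a(x):=(x\cdot\xi)\,a-(x\cdot a)\,\xi,\qquad w:=\escpr{X_a,N}.
\]
The flow of $X_a$ consists of rotations, which change neither volume nor energy. So $\ind(w,w)=0$ by \eqref{eq:second}. Since $X_a(sx)=-sX_a(x)$, the function $w$ is odd with respect to $s$, and in particular vanishes on $\Sg\cap\Pi$. Therefore
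\[
u(x):=\operatorname{sign}(x\cdot\xi)\,|w(x)|
\]
is an odd Lipschitz function with $\ind(u,u)=\ind(w,w)=0$.

Odd functions have mean zero, so $\ind$ is positive semidefinite on them. For any $\varphi\in C^\infty(\Sg)$, the Cauchy--Schwarz inequality then gives
\[
2\,\ind(u,\varphi)=\ind(u,\varphi-\varphi\circ s)=0.
\]
Thus $u$ is a weak, hence smooth, solution of $\Delta_\Sg u+\escpr{\nabla_\Sg\psi,\nabla_\Sg u}+q\,u=0$ in $\inte(\Sg)$.

Let $W$ be the component of $\inte(\Sg)\cap\Pi^+$ containing $p$. We have $u\geq 0$ on $W$, and $u(p)=0$ because $X_a(p)\in p^\perp=T_p\Sg$. By Lemma~\ref{lem:hopf}~(i), $u=0$ on $W$. So every $X_a$ is tangent to $\Sg$ along $W$. For $x\notin\Pi$, the linear map $a\mapsto X_a(x)$ from $\Pi$ to $x^\perp$ is injective, hence onto. It follows that $W\subset K$, which proves the claim.

If $K=\Sg'$, then $|x|$ is constant on $\Sg$, so $\Sg$ is a round sphere about $0$ and meets $L$. Otherwise $K=\emptyset$. A point of $\Sg$ nearest to $0$ is an interior critical point of $|x|^2$, and so it must lie on $L$. In both cases \eqref{eq:topology} applies.
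\end{proof}

\section{The partitioning problem}
\label{sec:isop}

For $E\subset B$, let $P_\psi(E)$ be the weighted perimeter of $E$ relative to $B$, in the sense of De Giorgi. It is at most the weighted area of the topological boundary \cite[Thm.~3.59, Prop.~3.62]{afp}:
\begin{equation}
\label{eq:perimeter}
P_\psi(E)\leq A_\psi(\ptl E\cap B).
\end{equation}
A \emph{minimizer}, or weighted isoperimetric region, is a set $E$ with $0<V_\psi(E)<V_\psi(B)$ that has least perimeter for its volume. We represent it by the open set of points of $B$ near which $E$ has full measure. Its \emph{interior boundary} is $\La:=\overline{\ptl E\cap B}$.

We use the same regularity theory as \cite{rosales}. For the two facts below see \cite[Sect.~3.10]{morgan} and \cite[Sects.~2.2, 2.3]{milman}, and also \cite{gruter,dm} for boundary points.
\begin{itemize}
\item[(R1)] $\La$ is the disjoint union of a closed singular set $\Sg_0$, of Hausdorff dimension at most $n-7$, and a smooth embedded hypersurface $\Sg$ with $\ptl\Sg=\Sg\cap\ptl B$, called the \emph{regular part}. Locally $E$ lies on one side of $\Sg$, and $P_\psi(E)=A_\psi(\Sg)$. For the inner normal, $H_\psi$ equals a single constant on all of $\Sg$.
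\item[(R2)] Let $p\in\La$. Put $T=\rrn$ if $p\in B$, and $T=\{x\,;\,x\cdot p<0\}$ if $p\in\ptl B$. Some sequence of dilations of $E$ about $p$ converges to a cone that minimizes perimeter in $T$ for the constant metric $g_p$. The boundary $C$ of this cone in $T$ is non-empty, and a dense open subset of $C$ is a smooth minimal hypersurface. If $p\in B$ and $C$ is a hyperplane, then $p\in\Sg$.
\end{itemize}

The \emph{polarization} of $E$ in the direction $\xi$ is the set $F$ defined by
\[
F=E\cup sE\ \text{ in }\Pi^+,\qquad F=E\cap sE\ \text{ outside }\Pi^+.
\]
The sets $E$ and $sE$ have the same polarization. Moreover, $E$ and $F$ are \emph{nested} on each side of $\Pi$: we have $E\subset F$ in $\Pi^+$ and $F\subset E$ in $\Pi^-$.

\begin{lemma}
\label{lem:polar}
If $E$ is a minimizer, then $F$ is a minimizer of the same volume, and $\ptl F\cap B\subset\La\cup s\La$.
\end{lemma}

\begin{proof}
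The identity $\chi_F+\chi_F\circ s=\chi_E+\chi_E\circ s$ gives $V_\psi(F)=V_\psi(E)$. Next, \emph{a pair $\{x,sx\}\subset B$ contains no more points of $\ptl F$ than of $\ptl E$}. Indeed, if $\chi_E$ is constant near each point of the pair, then so is $\chi_F$. If $x\in\Pi^+$ and $\chi_E$ is constant near one of the two points, then $\chi_F=1$ near $x$ or $\chi_F=0$ near $sx$, according as that constant is $1$ or $0$.

This count proves the inclusion. Integrating it against the $s$-invariant measure $da_\psi$, and using \eqref{eq:perimeter} and (R1), we get $P_\psi(F)\leq A_\psi(\ptl F\cap B)\leq A_\psi(\ptl E\cap B)=P_\psi(E)$.
\end{proof}

In the next lemma, equalities between regions hold up to sets of volume zero.

\begin{lemma}
\label{lem:dichotomy}
Let $E$ be a minimizer with $\Sg$ connected. If $\Pi$ is transversal to $\Sg\cap B$, then $F=E$ or $F=sE$.
\end{lemma}

\begin{proof}
Let $\Sg_F$ be the regular part of the minimizer $F$, and let $Z$ be the union of the singular sets of $E$, $sE$ and $F$. By Lemma~\ref{lem:polar}, $\Sg_F\cap B\subset\La\cup s\La$. By transversality, $(\La\cup s\La)\cap\Pi\cap B$ has zero area. So $(\Sg_F\cap B)\setminus(\Pi\cup Z)$ is non-empty, and one of the two closed sets $\La$, $s\La$ contains an open piece of it. After exchanging $E$ and $sE$ if necessary, this is also an open piece of $\Sg$. Being nested, $E$ and $F$ lie on the same side of the piece, and so they agree near it. In particular, $\Sg$ and $\Sg_F$ have the same constant $H_\psi$.

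The manifold $M:=(\Sg\cap B)\setminus Z$ is connected, because $Z$ is closed and has dimension less than $n-1$. Let $U$ be the set of points of $M$ near which $E=F$. It is open, and we have just seen that it is non-empty.

To see that $U$ is closed in $M$, take $p\in M\cap\overline{U}$. Then $p\in\Sg_F$, and by continuity $\Sg$ and $\Sg_F$ have the same inner normal at $p$. Choose affine coordinates $(y,t)$ centered at $p$ so that, near $p$,
\[
E=\{t>f_1(y)\},\qquad F=\{t>f_2(y)\}.
\]
If $p\in\Pi$, transversality lets us take the $t$-axis inside $\Pi$, and we arrange that $\Pi=\{y_1=0\}$. The functions $f_1$ and $f_2$ solve the same quasilinear elliptic equation $H_\psi=\text{const}$. So $h:=f_1-f_2$ solves a linear equation as in Lemma~\ref{lem:hopf}, with $h(0)=0$ and $\nabla h(0)=0$. Whether or not $p\in\Pi$, nesting shows that $h$ does not change sign on either of the small half-balls $\{\pm y_1>0\}$. By Lemma~\ref{lem:hopf}~(ii), $h$ vanishes on both. Hence $p\in U$.

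Therefore $U=M$, and the distributional gradients $D\chi_E$ and $D\chi_F$ agree near $M$. Now $M$ carries all the perimeter of $E$, and hence all that of $F$, since $P_\psi(F)=P_\psi(E)$. So $\chi_E-\chi_F$ has zero gradient in $B$. It also has mean zero, and thus it vanishes.
\end{proof}

\begin{theorem}
\label{th:isop}
Let $E\subset B$ be a weighted isoperimetric region whose regular part $\Sg$ is connected. Then $\La=\Sg$, and this hypersurface is symmetric about a line $L$ through $0$. It is homeomorphic to a closed $n$-disk if $\ptl\Sg\neq\emptyset$, and to an $n$-sphere if $\ptl\Sg=\emptyset$.
\end{theorem}

\begin{proof}
\emph{Symmetry.} Write $\int_E x\,dv_\psi=m\,e$ with $m\geq 0$ and $|e|=1$, and let $L:=\mathbb{R}\,e$. We claim that
\begin{equation}
\label{eq:caps}
p\in E,\quad |p'|=|p|,\quad p'\cdot e\geq p\cdot e\qquad\Longrightarrow\qquad p'\in E.
\end{equation}
Let $\xi\cdot e\geq 0$, and suppose first that $\Pi$ is transversal to $\Sg\cap B$. By nesting, $(\chi_F-\chi_E)\,(x\cdot\xi)\geq 0$. If $F=sE$, then the integral of this function is $-2m\,(e\cdot\xi)\leq 0$, so the function vanishes almost everywhere. Hence $F=E$ in both cases of Lemma~\ref{lem:dichotomy}, and so
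\[
V_\psi\big((sE\cap\Pi^+)\setminus E\big)=0.
\]
The left side is continuous in $\xi$, and almost every $\Pi$ is transversal to $\Sg\cap B$ by Sard's theorem. So the equality holds whenever $\xi\cdot e\geq 0$. As $sE\cap\Pi^+$ is open, our choice of representative gives $sE\cap\Pi^+\subset E$. For $p'\neq p$, taking $\xi=(p'-p)/|p'-p|$ proves \eqref{eq:caps}. In particular, $E$ and $\La$ are symmetric about $L$.

\emph{Smoothness.} The set $\Sg_0$ is symmetric about $L$, and orbits outside $L$ have dimension $n-1$. So $\Sg_0\subset L$ by (R1). Let $p\in\La\cap L$, and let $C$ be as in (R2). Both $C$ and $g_p$ are symmetric about $L$, and after rescaling along $L$ we may take $g_p$ to be a multiple of the Euclidean metric. Near a smooth point $x\notin L$, the set $C$ coincides with the circular cone of axis $L$ through $x$. If this cone makes angle $\gamma$ with $L$, its mean curvature is a non-zero multiple of $\cot\gamma$. So $\gamma=\pi/2$. Such points $x$ are dense in $C$, which gives $C\subset L^\perp$. This is impossible if $p\in\ptl B$, since then $T\cap L^\perp=\emptyset$. Thus $p\in B$ and $C=L^\perp$, so $p\in\Sg$. This proves $\La=\Sg$.

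\emph{Topology.} Suppose that $\La\cap L=\emptyset$. Then the diameter $L\cap B$ is either contained in $E$ or disjoint from $E$. By \eqref{eq:caps}, $E=B$ in the first case and $E=\emptyset$ in the second. Both are excluded, so $\La$ meets $L$ and \eqref{eq:topology} applies.
\end{proof}

We close with the application to Gaussian balls in \cite[Thm.~4.5]{rosales}. The test function below is that of McGonagle and Ross~\cite{mr}.

\begin{corollary}
If $g$ is Euclidean and $\psi(x)=-|x|^2/2$, then the interior boundary of every minimizer in $B$ is a smooth closed $n$-disk, symmetric about a line through $0$.
\end{corollary}

\begin{proof}
In a convex domain with $\ric_\psi>0$, the regular part of a minimizer is connected \cite[Thm.~2.2, Cor.~2.8]{rosales2}. Here $\ric_\psi=g$, so Theorem~\ref{th:isop} applies, and it remains to exclude $\ptl\Sg=\emptyset$.

In that case, choose $a\neq 0$ such that $\vartheta:=a\cdot N$ has mean zero on $\Sg$. This function is non-zero at a point where $a\cdot x$ is largest. Translation by $ta$ adds $t\,\vartheta$ to $H_\psi=nH+x\cdot N$. The linearization of $H_\psi$ is the operator $\Delta_\Sg+\escpr{\nabla_\Sg\psi,\nabla_\Sg\,\cdot\,}+q$, see \cite[Eq.~(3.5)]{cr}, so this operator maps $\vartheta$ to $\vartheta$. Hence $\ind(\vartheta,\vartheta)=-\int_\Sg\vartheta^2\,da_\psi<0$, which contradicts minimality.
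\end{proof}

\end{document}
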